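\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dia}{$\diamond$}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bD}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}
\title[Noisy Pad\'e Approximants]{The Poles of Noisy Pad\'e Approximants to Functions with Branch Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diagonal Pad\'e approximants to a function with branch points whose Taylor coefficients carry independent random errors. We determine the limit distribution of the poles, and the accuracy of the approximation, when the number of correct digits is proportional to the order. In particular, we locate the breakdown threshold and describe the growing arcs of spurious poles observed by Costin, Dunne, and Meynig.
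\end{abstract}

\maketitle

\section{Introduction}
Pad\'e approximation is a standard way to continue a power series beyond its disc of convergence and to locate its singularities. With exact coefficients, the behavior of the method is explained by potential theory. In practice the coefficients have limited precision, and beyond a certain order the poles start to follow the errors.

Theorems \ref{intro1}, \ref{intro2}, and \ref{intro3} describe this transition. Before stating them we review the exact theory and what is known about noise.

\subsection{Where do the poles go when the data are exact?}
It is convenient to write a power series $\sum g_kz^k$ in the variable $w=1/z$. We denote the open unit disc by $\D$ and the unit circle by $\T$.

\begin{dfn}[Signals and cut systems]
Let $A\subset\bD$ be finite and non-empty. A {\em signal} is a function $g(w)=\sum_{k\geq0}g_kw^{-k}$, holomorphic for $|w|>1$, that continues analytically along every path in $\C\setminus A$. It is {\em branched} if this continuation is not single-valued. A {\em cut system} is a compact set $\Gamma\supset A$ such that every component of $\Gamma$ meets $A$, and $g$ is single-valued in the unbounded component of $\C\setminus\Gamma$. \dia
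\end{dfn}

\begin{dfn}[Pad\'e approximant]
The $n$-th diagonal Pad\'e approximant of a series $f$ in $1/w$ is $P_n/Q_n$, where $P_n$ and $Q_n\not\equiv0$ are polynomials of degree at most $n$ with
\[ Q_nf-P_n=O(w^{-n-1}). \]
Cancelling a common factor preserves this condition, so we take $P_n$ and $Q_n$ coprime. The {\em pole distribution} $\nu_n$ gives mass $1/n$ to each zero of $Q_n$, counted with multiplicity. \dia
\end{dfn}

The basic result for exact data is the following \cite{St85,St97}.

\begin{thm}[Stahl]\label{stahl}
A branched signal $g$ has a unique cut system $S$ of least logarithmic capacity, and $S$ lies in the convex hull of $A$. Let $\mu_S$ be its equilibrium measure and $G$ its Green function with pole at infinity. For the Pad\'e approximants of $g$ we have $\nu_n\to\mu_S$ weakly, and $|g-P_n/Q_n|^{1/n}\to e^{-2G}$ in capacity on compact subsets of $\C\setminus S$.
\end{thm}

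\subsection{Existing results for noisy data}
Froissart \cite{Fr} found experimentally that random errors create pairs of poles and zeros near $\T$. Gilewicz and Pindor \cite{GP} analyzed these pairs for rational signals, and Bessis and Perotti \cite{BP} studied their statistics. Dostoglou and Valettas \cite{DV} proved clustering theorems for Pad\'e approximants of random power series. Their theorem on poles keeps the degree of the numerator fixed.

Branched signals were taken up by Costin, Dunne, and Meynig \cite{CDM}. They add to each coefficient an independent error, uniform in $[-\eps,\eps]$, and observe three stages as $n$ grows. At first the poles follow Theorem \ref{stahl}. At an order proportional to $\log(1/\eps)$, arcs of spurious poles begin to grow from special points of $\T$. Finally the arcs fill the circle. They derive the breakdown order by analyzing conformal map approximants, which they relate to Pad\'e approximants through Stahl's asymptotics.

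\subsection{What happens after the breakdown?}
To our knowledge, the distribution of the poles past the breakdown has not been determined. The theory of Stahl, and its extension by Gonchar and Rakhmanov \cite{GR}, needs an analytic jump and a symmetry property along each curve that carries poles. The noise provides neither along $\T$. We will see that the poles nevertheless solve an equilibrium problem, in which charge may be placed on $\T$ at a price.

Write $I(\mu)=\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)$, and let $|\mu|$ denote total mass.

\begin{dfn}[Extremal measure at precision $\tau$]\label{extremal}
For $\tau>0$ and a cut system $\Gamma$, set
\[ \cE_\tau(\Gamma):=\min\big\{I(\mu_1+\mu_2)+\tau|\mu_2|\big\}, \]
the minimum being over positive measures $\mu_1$ on $\Gamma$ and $\mu_2$ on $\T$ with $|\mu_1|+|\mu_2|=1$. Let $\Gamma_\tau\subset\bD$ maximize $\cE_\tau$ among all cut systems, and let $\mu_\tau=\mu_1+\mu_2$ be its minimizing measure. For $\tau=0$, let $\mu_\tau$ be the uniform probability measure on $\T$. \dia
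\end{dfn}

We prove below that $\Gamma_\tau$ and $\mu_\tau$ exist and are unique. The Appendix works out an example in which the noise bends a straight cut into a circular arc.

\subsection{The model of noise}\label{model}
Throughout, $\xi_0,\xi_1,\ldots$ are independent complex random variables with the following properties.
\begin{enumerate}
\item (Growth) Almost surely, $\limsup|\xi_k|^{1/k}\leq1$.
\item (Anti-Concentration) There are $p_0<1$ and $\rho_k>0$, with $\rho_k^{1/k}\to1$, such that $\Prob(|\xi_k-x|\leq\rho_k)\leq p_0$ for all $k$ and all $x\in\C$.
\end{enumerate}
Independent copies of any non-constant $\xi$ with $\mathbb E\log(1+|\xi|)<\infty$ qualify. This includes random signs and the uniform variables of \cite{CDM}. Multiplying such copies by non-zero coefficients $g_k$ with $|g_k|^{1/k}\to1$ gives an admissible model of relative errors.

\subsection{Our Results}
Let $\eps_n>0$ satisfy $\frac1n\log\frac1{\eps_n}\to\tau\in[0,\infty)$. From now on, $P_n/Q_n$ and $\nu_n$ refer to the $n$-th Pad\'e approximant of
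\[ \sum_{k\geq0}(g_k+\eps_n\xi_k)w^{-k}. \]

\medskip\noindent\textbf{The limit distribution of the poles}
\begin{thm}\label{intro1}
With probability one, $\nu_n\to\mu_\tau$ weakly, simultaneously for all signals $g$, all $\tau\geq0$, and all such sequences $(\eps_n)$.
\end{thm}

\noindent\textbf{The breakdown threshold and the arcs}
\begin{thm}\label{intro2}
Let $g$ be branched and set $\tau_c:=2\max_\T G$.
\begin{enumerate}
\item If $\tau\geq\tau_c$ then $\mu_\tau=\mu_S$.
\item If $0<\tau<\tau_c$ then $\mu_\tau$ gives positive mass both to $\Gamma_\tau$ and to $\T$. The support of its part on $\T$ is a finite union of arcs, possibly all of $\T$.
\item As $\tau\uparrow\tau_c$, these arcs accumulate only at points where $G|_\T$ is maximal.
\item As $\tau\downarrow0$, $\mu_\tau$ tends weakly to the uniform measure on $\T$.
\end{enumerate}
\end{thm}

\begin{ex}
For $g=(1+z)^{-1/9}$ we have $S=[-1,0]$ and $\tau_c=4\log(1+\sqrt2)$. The breakdown therefore occurs at $n\sim\log(1/\eps)/(4\log(1+\sqrt2))$, and the arcs are born at $z=1$. These are the values found in \cite{CDM}.
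\end{ex}

\noindent\textbf{The accuracy after the breakdown}

For branched $g$ and $\tau>0$, let $U_\tau(w)$ be $\int\log|w-t|\,d\mu_\tau(t)$ plus the constant that makes its minimum zero. This function is positive off $\Gamma_\tau$.
\begin{thm}\label{intro3}
Let $g$ be branched and $\tau>0$. With probability one,
\[ \frac1n\log\left|g-\frac{P_n}{Q_n}\right|\longrightarrow-\min\{2U_\tau,\tau\}\quad\text{in }L^1_{\mathrm{loc}}(\C\setminus\Gamma_\tau). \]
\end{thm}
Thus the approximants still converge geometrically, in measure, on both sides of $\T$, even when the spurious poles fill the whole circle.

\begin{rem}
As in \cite{CDM}, the signal is holomorphic for $|z|<1$. We do not treat singularities inside that disc. Also, weak convergence says nothing about the location of $o(n)$ of the poles.
\end{rem}

The proof is a maximum principle argument. The maximum is carried across the cuts by their symmetry. It is carried across $\T$ by a lower bound on the singular values of Hankel matrices built from the noise.

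\section{Background and Basic Estimates}
We use three standard facts from potential theory \cite[Thm.\ 4.1.9]{Ho}, \cite{Ra,ST}. Here ``q.e.'' means outside a set of capacity zero, and a continuum has more than one point.

\begin{enumerate}
\item[(F1)] A sequence of subharmonic functions $u_n$ on a domain, locally uniformly bounded above, has a subsequence that converges in $L^1_{\mathrm{loc}}$ to a subharmonic $u$, or locally uniformly to $u\equiv-\infty$. Along it, $\limsup\max_Ku_n\leq\max_Ku$ for every compact $K$.
\item[(F2)] Let $u$ be subharmonic. If $u\leq h$ a.e.\ on an open set, with $h$ continuous or subharmonic, then $u\leq h$ everywhere on that set. The same is true if $h$ is continuous and $u\leq h$ q.e.\ on a continuum.
\item[(F3)] If $u\leq\log^+|w|+O(1)$ is subharmonic on $\C$ and $u\leq0$ q.e.\ on a non-polar compact set $K$, then $u$ is at most the Green function $G_K$. If $K$ is a continuum then $G_K(w)\leq C(\operatorname{dist}(w,K)/\operatorname{diam}K)^{1/2}$, with $C$ universal.
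\end{enumerate}

For holomorphic $F_n$ we write $F_n\lto u$ if $\frac1n\log|F_n|\to u$ in the sense of (F1). These limits add under products, and the limit for a sum is at most the maximum of the limits for the summands. For a polynomial $F$ we set $\|F\|:=\max_\T|F|$.

The next lemma passes from the smallness of a product to the decay of one factor. It will be important that the rate in (a) does not depend on $\theta$.

\begin{lem}\label{three}
Let $z_0\in\T$, $0<\theta\leq\frac14$, and $\ell>0$. Let $F_1,F_2,F_3$ be polynomials with $\|F_i\|\leq1$, and suppose $|F_1F_2F_3|\leq e^{-9\theta\ell/10}$ for $|z|\leq1-\theta$. Then some $F_i$ satisfies both
\begin{enumerate}
\item[(a)] $|F_i(z)|\leq e^{-\ell(1-|z|)/200}$ for $z\in\bD$ with $|z-z_0|\leq\theta$, and
\item[(b)] $|F_i(z)|\leq e^{-\theta^2\ell/40}$ for $|z|\leq\frac14$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z_1=(1-2\theta)z_0$. For some $i$, the mean of $\log|F_i|$ on $|z-z_1|=\theta$ is at most $-3\theta\ell/10$. The Poisson kernel of this circle is at least $\frac13$ on $\Delta=\{|z-z_1|\leq\theta/2\}$. Since $\log|F_i|\leq0$, we get $\log|F_i|\leq-\theta\ell/10$ on $\Delta$.

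Let $\psi(z)=(z-z_1)/(1-\bar z_1z)$. We have $|\psi|\geq\frac19$ on $\partial\Delta$, and $10\log9<22$. The maximum principle on $\D\setminus\Delta$ therefore gives
\[ \log|F_i|\leq\frac{\theta\ell}{22}\log|\psi|\leq-\frac{\theta\ell}{44}(1-|\psi|^2)\leq-\frac{\theta^2\ell}{22}\cdot\frac{1-|z|^2}{|1-\bar z_1z|^2}. \]
Both regions in the statement avoid $\Delta$. In the first, $|1-\bar z_1z|\leq3\theta$. In the second, the last fraction is at least $\frac35$.
\end{proof}

\section{Singular Value Type Estimates}
This section contains all the probability in the paper.

\begin{thm}\label{hankel}
With probability one, the following holds for every $0<\eta<1$ and all large $n$. If $I,J\subset[0,2n]$ are non-empty intervals of integers with $|I|\geq|J|+\eta n$, then the smallest singular value of $(\xi_{i+j})_{i\in I,\,j\in J}$ is at least $e^{-\eta n}$.
\end{thm}

Two sequences that satisfy linear recurrences of order $d$ and share $2d$ initial terms must coincide (see \cite{Ma}). We prove an approximate form of this fact and combine it with Cauchy--Schwarz decoupling, a device familiar from \cite{CTV}.

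Fix $\eta$, and set $\ell=\lceil\eta n\rceil$ and $k=\lfloor\ell/800\rfloor$. For a polynomial $q=\sum q_jz^j$ write $(q\cdot\xi)_i=\sum_jq_j\xi_{i+j}$. Let $\mathbf P_s(d,c)$ be the event that some $q$ with $\deg q\leq d$ and $\|q\|=1$ satisfies
\[ |(q\cdot\xi)_i|\leq e^{-cn}\quad\text{for }s\leq i<s+d+\ell. \]
This event is empty for $d<0$. Let $\mathbf B(c)$ be the event that $|\xi_j|\leq e^{cn}$ for all $j\leq10n$.

\begin{lem}\label{descent}
For every $c>0$ there is $c'>0$ such that, for large $n$ and all $0\leq s\leq4n$ and $0\leq d\leq2n$,
\[ \Prob\big((\mathbf B(c')\cap\mathbf P_s(d,c))\setminus\mathbf P_s(d-k,c')\big)\leq e^{-c'n}. \]
\end{lem}
\begin{proof}
Put $\theta=\min\{c,1\}/4$, $t=\theta^2/32$, and $\kappa=\theta^2\eta/200$. We take $c'\leq\kappa$ sufficiently small in terms of $c$, $\eta$, and $p_0$.

For a witness $q$ of $\mathbf P_s(d,c)$, let $\tilde q(z)=z^dq(1/z)$. By Bernstein's inequality, $|\tilde q(z_0)|\geq\frac12$ at some $16n$-th root of unity $z_0$. Fix $z_0$, and let $\mathbf E$ be the part of the event in the lemma on which some witness has $|\tilde q(z_0)|\geq\frac12$. Obtain $\xi'$ from $\xi$ by independently resampling all entries of index at least $s+2d$. Conditioning on the common entries gives
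\[ \Prob(\mathbf E)^2\leq\Prob(\xi\in\mathbf E\text{ and }\xi'\in\mathbf E). \]

Suppose $\xi,\xi'\in\mathbf E$, with witnesses $q,q'$, and let $\delta=\xi-\xi'$. Since $qq'\cdot\delta=q'\cdot(q\cdot\xi)-q\cdot(q'\cdot\xi')$, we have
\[ |(qq'\cdot\delta)_{s+j}|\leq2(d+1)e^{-cn}\quad\text{for }0\leq j<\ell. \]
Let $B(z)=\sum_{j<\ell}\delta_{s+2d+j}z^j$. As $\delta$ vanishes below the index $s+2d$, the numbers just estimated are the first $\ell$ coefficients of $\tilde q\tilde q'B$. Set $F_1=\tilde q$, $F_2=\tilde q'$, and $F_3=B/(2\ell e^{c'n})$. These have norm at most $1$, and the Schwarz lemma gives
\[ |F_1F_2F_3(z)|\leq(d+1)e^{-cn}+2|z|^\ell\quad\text{on }\bD. \]
Since $\theta\ell\leq cn/4$, Lemma \ref{three} applies for large $n$.

Suppose that lemma selects $F_1$. Let $F=\tilde q\,((1+z/z_0)/2)^k$, so that $|F(z_0)|\geq\frac12$. On $|z|=1-t$ we have $|F|\leq e^{-4kt}$. Indeed, for $|z-z_0|\leq\theta$ this follows from (a), and elsewhere the second factor has modulus at most $(1-\theta^2/4)^{k/2}$. By Cauchy's estimate, the first $2k$ coefficients of $F$ have modulus at most $e^{-kt}$.

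The reversal $z^{d+k}F(1/z)$ equals $qK$, where $K$ has degree $k$ and the moduli of its coefficients sum to $1$. Deleting the terms of $qK$ of degree above $d-k$ leaves a polynomial $q^*$ with $\|q^*\|\geq\frac14$. For $s\leq i<s+(d-k)+\ell$,
\[ |(q^*\cdot\xi)_i|\leq e^{-cn}+2ke^{-kt}e^{c'n}\leq\tfrac14e^{-c'n}. \]
So $\mathbf P_s(d-k,c')$ holds, contrary to $\xi\in\mathbf E$. The same reasoning excludes $F_2$.

Hence $F_3$ satisfies (b). For $0\leq j\leq\kappa n$ and large $n$, Cauchy's estimate now gives
\[ |\delta_{s+2d+j}|\leq2\ell e^{c'n}4^je^{-5\kappa n}\leq e^{-\kappa n}\leq\rho_{s+2d+j}. \]
By Anti-Concentration this has probability at most $p_0^{\kappa n}$. Summing over $z_0$ bounds the probability in the lemma by $16n\,p_0^{\kappa n/2}\leq e^{-c'n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hankel}]
It suffices to treat a fixed rational $\eta$. A matrix violating the bound yields $\mathbf P_s(d,\eta)$, with $s=\min I+\min J$ and $d=|J|-1$. Starting from $c=\eta$, apply Lemma \ref{descent} $L=\lceil2000/\eta\rceil$ times. The resulting $L$ constants do not depend on $n$, so by Growth the corresponding events $\mathbf B(\cdot)$ almost surely hold for all large $n$. A union bound over $s,d$ and the Borel--Cantelli lemma show that, almost surely and for large $n$, $\mathbf P_s(d,\eta)$ implies $\mathbf P_s(d-Lk,c)$ for some $c>0$. That event is empty because $Lk>2n$.
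\end{proof}

\section{Energy Type Estimates}
We now isolate the properties of $\mu_\tau$ that we need. Write $b=\tau/2$.

\begin{dfn}[Balanced pair]\label{balanced}
Let $\Gamma\subset\bD$ be a cut system with connected complement, and let $\mu$ be a probability measure on $\Gamma\cup\T$. The pair $(\Gamma,\mu)$ is {\em balanced at precision $\tau\geq0$} if there are a continuous function $U(w)=\int\log|w-t|\,d\mu(t)+\mathrm{const}$ and a finite set $E$, with $A\cup(\Gamma\cap\T)\subset E\subset\bD$, such that:
\begin{enumerate}
\item $U\geq0$ on $\C$, $U=0$ on $\Gamma\setminus E$, and $U\leq b$ on $\T$.
\item Each point of $(\T\cap\supp\mu)\setminus E$ has a neighborhood in $\T$ on which $U=b$.
\item Near each point of $(\Gamma\cap\supp\mu)\setminus E$ there is a conformal coordinate $\zeta$ in which $\Gamma=\{\re\zeta=0\}$ and $U=|\re\zeta|$. The continuations of $g$ from the two sides are distinct, and the two sides lie in the same component of $\C\setminus\supp\mu$. \dia
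\end{enumerate}
\end{dfn}

For $\tau=0$, the union of the segments $[0,a]$, $a\in A$, forms a balanced pair with the uniform measure on $\T$. Here $U=\log^+|w|$. For $\tau>0$ we follow the max-min method of \cite{MR,Rak}.

Let $\tau>0$, let $\Gamma$ be a cut system, and let $\Gamma^*$ be the union of its components that are continua. The minimum defining $\cE_\tau(\Gamma)$ is a weighted equilibrium problem for the lower semicontinuous field equal to $0$ on $\Gamma$ and $b$ on $\T\setminus\Gamma$. By \cite[Thm.\ I.1.3]{ST} the minimizer $\mu=\mu_1+\mu_2$ is unique and has finite energy. Moreover, for a suitable constant $F$, the function $U(w)=\int\log|w-t|\,d\mu(t)+F$ is at most the field q.e.\ on $\Gamma\cup\T$ and at least the field on $\supp\mu$. Together with (F2), (F3), and the maximum principle for potentials, this gives
\begin{equation}\label{frostman}
0\leq U\leq b+\log^+|w|,\qquad U=0\text{ on }\Gamma^*,\qquad U=b\text{ on }\supp\mu_2,
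\end{equation}
and, for every continuum $K\subset\Gamma$,
\begin{equation}\label{holder}
U(w)\leq C(\operatorname{dist}(w,K)/\operatorname{diam}K)^{1/2}.
\end{equation}
In particular $\Gamma^*$ and $\supp\mu_2$ are disjoint. So $U$ is continuous on $\supp\mu$, and hence on $\C$.

\begin{lem}\label{exist}
The cut systems contained in $\bD$ form a compact family in the Hausdorff metric, on which $\cE_\tau$ is upper semicontinuous. A maximizer in this family maximizes $\cE_\tau$ among all cut systems.
\end{lem}
\begin{proof}
Let cut systems $\Gamma_j$ converge to $\Gamma$. A limit of connected sets meeting $A$ is connected and meets $A$. A loop avoiding $\Gamma$ avoids $\Gamma_j$ for large $j$. Hence $\Gamma$ is a cut system, and compactness follows.

Suppose $\Gamma_j\subset\bD$. Let $\mu$ be the minimizer for $\Gamma$, and let $\mu^j,U_j,F_j$ belong to $\Gamma_j$. By \eqref{frostman}, $I(\mu^j)=F_j-b|\mu^j_2|$ and $\cE_\tau(\Gamma_j)=F_j+b|\mu^j_2|$. Expanding $I(\mu-\mu^j)\geq0$ gives $I(\mu)\geq\cE_\tau(\Gamma_j)-2\int U_j\,d\mu$. Therefore
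\[ \cE_\tau(\Gamma)\geq\cE_\tau(\Gamma_j)-2\int U_j\,d\mu_1. \]
Each point of $\Gamma\setminus A$ is approached by components of $\Gamma_j$ whose diameters stay bounded below, so $U_j\to0$ there by \eqref{holder}. Dominated convergence gives the semicontinuity.

Isotopies of the plane that fix $A$ pointwise preserve cut systems. The nearest point projection $\Pi$ onto $\bD$ is a limit of such isotopies, so $\Pi(\Gamma)$ is a cut system whenever $\Gamma$ is. Since $\Pi$ fixes $\T$ and does not increase distances, lifting $\mu_1$ from $\Pi(\Gamma)$ to $\Gamma$ shows that $\cE_\tau(\Gamma)\leq\cE_\tau(\Pi(\Gamma))$.
\end{proof}

\begin{thm}\label{structure}
Let $\tau>0$, let $\Gamma\subset\bD$ maximize $\cE_\tau$, and let $\mu$ be its minimizer. Then $(\Gamma,\mu)$ is balanced. Moreover, $\{U=0\}=\Gamma^*=\supp\mu_1$, and $\supp\mu_2$ is a finite union of arcs.
\end{thm}
\begin{proof}
{\em The cuts.} Let $W$ be a small neighborhood of $\Gamma^*$, and let $\chi\in C_c^\infty(W)$ be complex-valued and vanish on $A$. For small real $s$, the map $\Phi_s=\mathrm{id}+s\chi$ takes $\Gamma$ to a cut system. Let $\mu^s$ be the minimizer for $\Phi_s(\Gamma)$. By \eqref{frostman} and \eqref{holder}, $\supp\mu_2^s$ avoids $W$. So the pullback $\sigma^s$ of $\mu^s$ by $\Phi_s$ is a competitor for $\Gamma$. Writing $J$ for the functional in Definition \ref{extremal}, we have
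\begin{multline*}
J(\sigma^s)\geq\cE_\tau(\Gamma)\geq J(\mu^s)\\
=J(\sigma^s)-s\re\iint\frac{\chi(x)-\chi(y)}{x-y}\,d\sigma^s(x)\,d\sigma^s(y)+O(s^2).
\end{multline*}
Thus $J(\sigma^s)\to\cE_\tau(\Gamma)$, and $\sigma^s\to\mu$ weakly by uniqueness. The kernel is bounded and continuous off the diagonal, and $\mu$ has no atoms. Letting $s\to0$ from both sides, for $\chi$ and for $i\chi$, we get
\[ 0=-\pi\iint\frac{\chi(x)-\chi(y)}{x-y}\,d\mu(x)\,d\mu(y)=\int_\C(2\partial U)^2\,\bar\partial\chi. \]
The second equality follows from $2\partial U(w)=\int(w-t)^{-1}d\mu(t)$, partial fractions, and the Cauchy--Pompeiu formula. Fubini's theorem applies because $I(\mu)<\infty$. We may take $\chi$ to be any test function times $\prod_{a\in A}(w-a)$. So, by Weyl's lemma, $(2\partial U)^2$ agrees a.e.\ on $W$ with a meromorphic function $q$.

The set $\{U=0\}$ has empty interior. Otherwise, take a boundary point $x$ of its interior. If $x\notin\Gamma^*$ then $U$ is harmonic near $x$, and if $x\in\Gamma^*$ then $q$ vanishes near $x$. In both cases $U=0$ near $x$, a contradiction. It follows that $q$ has only finitely many zeros and poles on $\Gamma^*$. The maximum and minimum principles also show that $\C\setminus\Gamma$ is connected and that $U>0$ off $\Gamma^*$.

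Let $x\in\Gamma^*\setminus A$ be neither a zero nor a pole of $q$. In the coordinate $\zeta=\int_x^w\sqrt q$ we have $\nabla U=(\pm1,0)$ a.e. Hence $U$ is a function of $\re\zeta$ with slopes $\pm1$. It is convex, non-negative, and zero at $x$, so $U=|\re\zeta|$. In particular $\supp\mu_1=\Gamma^*$.

Such a point $x$ is not on $\T$. Indeed, if $|x|=1$ and $r>1$, then $|rx-t|\geq r|x/r-t|$ for $t\in\bD$. This gives $U(rx)-U(x/r)\geq\log r$, whereas $U=|\re\zeta|$ makes the difference $o(r-1)$.

If $K$ is the component of $\Gamma$ containing $x$, then for small $\delta$ the annulus $\{0<G_K<\delta\}$ avoids $\supp\mu$ and joins the two sides of $\Gamma$ at $x$.

Suppose the continuations of $g$ from these two sides coincide. Delete a short open subarc around $x$, and then delete any component that no longer meets $A$. The function $g$ extends over such a component by the monodromy theorem. We obtain a smaller cut system for which $\mu$ is not a competitor. By uniqueness of the minimizer its value of $\cE_\tau$ is strictly larger, which is impossible.

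{\em The arcs.} We use the classical argument for analytic external fields (cf.\ \cite{DKM}). The function $V(\theta)=-\int\log|e^{i\theta}-t|\,d\mu_1(t)$ is real analytic near $\supp\mu_2$. Moving $\mu_2$ by $\theta\mapsto\theta+s\chi(\theta)$ gives
\[ \iint\cot\frac{\theta-\theta'}2\,(\chi(\theta)-\chi(\theta'))\,d\mu_2\,d\mu_2=4\int V'\chi\,d\mu_2, \]
and this extends to complex $\chi$ by linearity. Take $\chi(\theta)=\cot\frac{\zeta-\theta}2$ with $\zeta$ non-real, and put $C(\zeta)=\int\chi\,d\mu_2$. The left side equals $C(\zeta)^2+|\mu_2|^2$. Therefore
\[ (C(\zeta)-2V'(\zeta))^2=4V'(\zeta)^2-|\mu_2|^2+4\int(V'(\theta)-V'(\zeta))\cot\frac{\zeta-\theta}2\,d\mu_2(\theta). \]
The right side, $T(\zeta)$ say, is holomorphic near $\supp\mu_2$. By Stieltjes inversion, $\mu_2$ has density proportional to $\sqrt{\max\{-T,0\}}$ there. So its support is a finite union of arcs.

Finally, let $E$ consist of $A$, the endpoints of these arcs, and the zeros and poles of $q$ on $\Gamma^*$.
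\end{proof}

\section{Proof of Theorem \ref{intro1}}\label{mainproof}
Fix a realization of the noise for which Growth and the conclusion of Theorem \ref{hankel} hold. We prove the following deterministic statement.

\begin{thm}\label{main}
If $(\Gamma,\mu)$ is balanced at precision $\tau$, then $\nu_n\to\mu$ weakly.
\end{thm}

In particular, all pairs balanced at a given precision have the same measure. So Lemma \ref{exist} and Theorems \ref{structure} and \ref{main} give the existence and uniqueness of $\mu_\tau$ and $\Gamma_\tau=A\cup\overline{\D\cap\supp\mu_\tau}$, as well as Theorem \ref{intro1}.

Let $N_n=\sum_{k\leq2n}\xi_kw^{-k}$, so that $|N_n|\leq e^{o(n)}$ for $|w|\geq1$. Normalize $\|Q_n\|=1$ and set
\[ R_n=Q_ng-P_n,\qquad\tilde R_n=R_n+\eps_nQ_nN_n=O(w^{-n-1}). \]
These are holomorphic off $\Gamma$ and off $\Gamma\cup\{0\}$, respectively. Since $P_n$ is the polynomial part of $Q_n(g+\eps_nN_n)$, they grow at most exponentially in $n$ on compact sets. By (F1), every subsequence has a further subsequence along which
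\[ Q_n\lto u,\qquad R_n\lto v,\qquad\tilde R_n\lto\tilde v. \]
Here $u\not\equiv-\infty$ and $u\leq\log^+|w|$. It suffices to prove that $u-U$ is constant on $\{|w|<3\}$. Taking Laplacians then gives $\nu_n\to\mu$, because $|\nu_n|\leq1=|\mu|$.

\begin{lem}\label{cauchy}
Let $p(w)=\int\log|w-t|\,d\sigma(t)+\mathrm{const}$, where $\sigma$ is a positive measure on $\bD$. Suppose $u+p\leq\Lambda$ on $\Gamma$ and $u+p-\tau\leq\Lambda$ on $\T$.
\begin{enumerate}
\item If $|\sigma|\leq1$, then off $\Gamma$ we have $v+p\leq\Lambda$ for $|w|\leq1$, and $\tilde v+p\leq\Lambda$ for $|w|\geq1$.
\item If $\tilde v+p\leq\Lambda$ on $|w|=3$, the same bounds hold for $|w|<3$, whatever the mass of $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Discretizing $\sigma$ gives polynomials $H_n\lto p$ of degree $\lfloor|\sigma|n\rfloor$. Let $[\cdot]_+$ denote the polynomial part at infinity and $[\cdot]_-$ the remainder. Dropping the index $n$, we have
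\begin{align*}
H\tilde R&=[H\tilde R]_++[HQg]_-+[\eps HQN]_-,\\
HR&=[H\tilde R]_++[HQg]_--[\eps HQN]_+.
\end{align*}
The term $[HQg]_-$ is a Cauchy integral over a contour as close to $\Gamma$ as we wish. By (F1) and upper semicontinuity, it is at most $e^{n\Lambda+o(n)}$ locally uniformly off $\Gamma$. The Laurent polynomial $\eps HQN$ has $O(n)$ coefficients, each at most $e^{n\Lambda+o(n)}$. This bounds its two parts for $|w|\geq1$ and $|w|\leq1$, respectively. The term $[H\tilde R]_+$ vanishes in case (1), and is a Cauchy integral over $|w|=3$ in case (2). So the bounds hold almost everywhere. By (F2) they hold everywhere, using radial segments at points of $\T$.
\end{proof}

Let $\Omega=\{|w|<3\}\setminus E$ and $\phi(w)=\frac1{|E|}\sum_{e\in E}\log|w-e|$. We use $\phi$ to move the maximum of $u-U$ away from $E$.

\begin{lem}\label{touch}
There are $\lambda\geq0$ and a constant $m_\lambda$ such that the harmonic function $h=m_\lambda-\lambda\phi$ on $\Omega$ satisfies $u\leq h+U$, with equality at some point of $\Omega$. Moreover, on $\Omega\setminus\Gamma$,
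\begin{equation}\label{vbound}
v\leq h-U\ \text{ for }|w|\leq1,\qquad\tilde v\leq h-U\ \text{ for }|w|\geq1.
\end{equation}
\end{lem}
\begin{proof}
Let $M=u-U$, $m=\max_{|w|\leq3}M$, and $m_\lambda=\max_{|w|\leq3}(M+\lambda\phi)$. The function $M$ is subharmonic and bounded above for $|w|>1$, so $M\leq m$ on $\C$. Since $\sup_\Omega M=m$, we have $m_\lambda\to m$ as $\lambda\to0$.

For $0<\lambda<1$, property (1) of Definition \ref{balanced} shows that $p=U+\lambda\phi$ meets the hypothesis of Lemma \ref{cauchy} with $\Lambda=m_\lambda$. So does the smaller function $(1-\lambda)U+\lambda\phi$, which has mass $1$. Hence, off $\Gamma\cup E$,
\begin{equation}\label{first}
\tilde v+U\leq m_\lambda+\lambda(U-\phi)\quad\text{for }|w|\geq1,
\end{equation}
and likewise for $v$ when $|w|\leq1$. Letting $\lambda\to0$ gives, off $\Gamma\cup E$,
\begin{equation}\label{second}
v\leq m-U\ \text{ for }|w|\leq1,\qquad\tilde v\leq m-U\ \text{ for }|w|\geq1.
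\end{equation}
If $M=m$ somewhere in $\Omega$, we take $\lambda=0$.

Otherwise $M<m$ on $\Omega$, and also on $|w|=3$ by the maximum principle. Given $L$, we have $\phi<-L$ on a neighborhood of $E$, and $M$ is bounded away from $m$ on the rest of $\{|w|\leq3\}$. Therefore $(m_\lambda-m)/\lambda\to-\infty$ as $\lambda\to0$. By \eqref{first} there is then $\delta>0$ such that both $\tilde v+U$ and $M$ are at most $m-\delta$ on $|w|=3$. Choose $\lambda>0$ so small that $m-\delta+\lambda\phi<m_\lambda$ on this circle. The maximum $m_\lambda$ is then attained in $\Omega$, and Lemma \ref{cauchy}(2) with $p=U+\lambda\phi$ gives \eqref{vbound}.
\end{proof}

Let $Z=\{w\in\Omega:u=h+U\}$. This set is non-empty and closed in $\Omega$. By the maximum principle, it contains every component of $\Omega\setminus\supp\mu$ that it meets. The next two lemmas deal with the points of $\supp\mu$. For a maximum principle approach to the noise-free problem for algebraic functions, see Suetin \cite{Su}.

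\begin{lem}\label{cut}
Every $w_0\in Z\cap\Gamma\cap\supp\mu$ is an interior point of $Z$.
\end{lem}
\begin{proof}
Work in a small coordinate disc around $w_0$, contained in $\D$, on which $U=|\re\zeta|$. Let $g^\pm$ be the continuation of $g$ to this disc from the side $\pm\re\zeta>0$. Pass to a subsequence with $Q_ng^\pm-P_n\lto v^\pm$. These two functions differ by $Q_n(g^+-g^-)$, and $g^+\not\equiv g^-$. So each of $u,v^+,v^-$ is at most the maximum of the other two.

By \eqref{vbound}, $v^\pm\leq h-U$ on its own side. It follows that $v^\pm\leq h+U$ on the opposite side. Thus
\begin{equation}\label{reflect}
v^\pm\pm\re\zeta-h\leq0
\end{equation}
on the whole disc, and the left side is subharmonic. Since $u(w_0)=h(w_0)$, equality holds at $w_0$ for one of the signs, say $+$. Then $v^+\equiv h-\re\zeta$. On the side $\re\zeta<0$ we get $v^+=h+U>v^-$, and hence $u=h+U$.

The other side lies in the same component of $\Omega\setminus\supp\mu$, so it is contained in $Z$ too. So is the arc between them, since $Z$ is closed.
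\end{proof}

\begin{lem}\label{circle}
Every $w_0\in Z\cap\T\cap\supp\mu$ is an interior point of $Z$.
\end{lem}
\begin{proof}
Write $w=w_0e^{x+i\theta}$. Near $w_0$, the function $U$ equals $b$ on $\T$ and is harmonic on either side, so it is smooth up to $\T$ from either side. Let $\alpha$ and $\beta$ be its $x$-derivatives at $w_0$ from inside and outside. Since $U\leq b+\log^+|w|$, we have $\alpha\geq0$ and $\beta\leq1$.

Suppose $w_0$ is not an interior point of $Z$. Then the subharmonic function $u-h-U$ is strictly negative on at least one side of $\T$ near $w_0$. Comparison with the harmonic measure of a small disc on that side (Hopf's lemma) gives $u-h-U\leq-\gamma|x|$ there, near $w_0$, for some $0<\gamma<1$. Set $(\alpha_1,\beta_1)=(\alpha+\gamma,\beta)$ if this is the inner side, and $(\alpha_1,\beta_1)=(\alpha,\beta-\gamma)$ otherwise. Let $\eta=\gamma/20$. On a small box $|x|,|\theta|\leq\theta_0$, disjoint from $\Gamma\cup E$, we have
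\begin{equation}\label{box}
\begin{aligned}
u-h&\leq b+(\beta_1+\eta)x,&\quad\tilde v-h&\leq-b-(\beta-\eta)x&\quad&(x\geq0),\\
u-h&\leq b+(\alpha_1-\eta)x,&v-h&\leq-b-(\alpha+\eta)x&&(x\leq0).
\end{aligned}
\end{equation}
We will turn these bounds into an approximate null vector of a Hankel matrix with more rows than columns. Define the polynomials
\[ W_n=e^{-n(m_\lambda+b)}\Big(\frac{1+w/w_0}2\Big)^{\lfloor\eta n\rfloor}\prod_{e\in E}(w-e)^{\lfloor\lambda n/|E|\rfloor},\qquad F_n=W_nQ_n. \]
With $\kappa=\log|(1+w/w_0)/2|$, we have $F_n\lto u-h-b+\eta\kappa$. Note that $\kappa\leq\log^+|w|$, and that $\kappa$ is bounded above by a negative constant for $\theta_0\leq|\theta|\leq\pi$ and small $|x|$.

{\em The columns.} The limit for $F_n$ vanishes at $w_0$ and $\deg F_n=O(n)$, so $\|F_n\|\geq e^{-o(n)}$. Fix a sufficiently small $t>0$. That limit is at most $(\beta_1+2\eta)t$ on $|w|=e^t$, and at most $-(\alpha_1-\eta)t$ on $|w|=e^{-t}$. Inside the box this follows from \eqref{box}. Outside it follows from $u-h\leq b+\log^+|w|$ and the negativity of $\kappa$. By (F1) and Cauchy's estimate, the coefficients $F_{n,j}$ are at most $e^{-\eta tn+o(n)}$ unless $j$ belongs to
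\[ J=\{j\geq0:(\alpha_1-2\eta)n\leq j\leq(\beta_1+3\eta)n\}. \]
In particular $J$ is non-empty, and $(F_{n,j})_{j\in J}$ has norm at least $e^{-o(n)}$.

{\em The rows.} Let $I=\{r\in\mathbb Z:(\alpha+2\eta)n\leq r\leq(\beta-3\eta)n\}$. For $r\in I$ consider
\[ \frac1{2\pi i}\int_\T F_nN_nw^{r-1}\,dw=\sum_{j\leq2n-r}F_{n,j}\,\xi_{r+j}. \]
The part of the integral with $|\theta|\geq\theta_0$ is exponentially small, because $\kappa$ is negative there. On the remaining arc write
\[ F_nN_n=\eps_n^{-1}W_n\tilde R_n-\eps_n^{-1}W_nR_n. \]
For the first term, move the arc to $x=t$ and join it to its original endpoints by radial segments. For the second term, move it to $x=-t$. Since $\tau=2b$, the bounds \eqref{box} show that the integrands on the two new arcs are at most
\[ e^{-(\beta-2\eta)tn+rt+o(n)}\quad\text{and}\quad e^{(\alpha+\eta)tn-rt+o(n)}. \]
Both are at most $e^{-\eta tn+o(n)}$. On the radial segments the integrands are at most $e^{n(\eta\max\kappa+O(t))+o(n)}$, the maximum being taken over those segments. This is exponentially small when $t$ is small.

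For $r\in I$ and $j\in J$ we have $r+j\leq2n$. After discarding the coefficients outside $J$, we conclude that $(\xi_{r+j})_{r\in I,\,j\in J}$ has a singular value below $e^{-cn}$, for some $c>0$ and all large $n$ in our subsequence. But
\[ |I|-|J|\geq(\gamma-10\eta)n-2=10\eta n-2. \]
This contradicts Theorem \ref{hankel}.
\end{proof}

We have shown that $Z$ is open and closed in the connected set $\Omega$. So $u=m_\lambda-\lambda\phi+U$ on $\Omega$. Since $u$ is bounded above near $E$, we must have $\lambda=0$. Thus $u-U$ is constant on $\Omega$, and by (F2) and upper semicontinuity also at the points of $E$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{intro2}}
(1) Every cut system satisfies $\cE_\tau(\Gamma)\leq-\log\operatorname{cap}\Gamma\leq I(\mu_S)$. Let $\tau\geq\tau_c$, and let $\sigma=\sigma_1+\sigma_2$ be a competitor for $S$ of finite energy. Expanding $I(\sigma-\mu_S)\geq0$ gives
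\[ I(\sigma)+\tau|\sigma_2|\geq I(\mu_S)+\int(\tau-2G)\,d\sigma_2\geq I(\mu_S). \]
So $S$ maximizes $\cE_\tau$, and its minimizer is $\mu_S$.

(2) As $g$ is branched, $\Gamma_\tau^*$ is non-empty. Theorem \ref{structure} then gives $\mu_\tau(\Gamma_\tau)>0$ and the assertion about arcs. Suppose $\mu_\tau(\T)=0$. Then property (2) of Definition \ref{balanced} is vacuous, so $(\Gamma_\tau,\mu_\tau)$ is also balanced at precision $\tau_c$. By Theorem \ref{main} and part (1), $\mu_\tau=\mu_S$, and hence $U_\tau=G$. But $U_\tau\leq\tau/2$ on $\T$, which contradicts $\tau<\tau_c$.

(3) Let $\tau_j\uparrow\tau_c$, and let points $w_j$ of the corresponding arcs converge to $w$. Pass to a subsequence with $\Gamma_{\tau_j}\to\Gamma$ and $U_{\tau_j}\to U^*$ in $L^1_{\mathrm{loc}}$. We have
\[ \cE_{\tau_c}(\Gamma_{\tau_j})\geq\cE_{\tau_j}(\Gamma_{\tau_j})\geq\cE_{\tau_j}(S)\geq I(\mu_S)-(\tau_c-\tau_j). \]
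By Lemma \ref{exist}, $-\log\operatorname{cap}\Gamma\geq\cE_{\tau_c}(\Gamma)\geq I(\mu_S)$, so $\Gamma=S$. By \eqref{holder}, $U^*\leq0$ on $S\setminus A$, and (F3) gives $U^*\leq G$. Since $U_{\tau_j}(w_j)=\tau_j/2$, (F1) gives $U^*(w)\geq\tau_c/2$. Hence $G(w)=\max_\T G$.

(4) We have $0\leq U_\tau\leq\tau/2$ on $\D$. Any weak limit of $\mu_\tau$ as $\tau\downarrow0$ is therefore a probability measure on $\bD$ whose potential is constant in $\D$. The only such measure is the uniform measure on $\T$. \qed

\section{Proof of Theorem \ref{intro3}}
We keep the notation of Section \ref{mainproof}, with $U=U_\tau$. We showed that $u=m+U$ for $|w|<3$, and by the maximum principle this holds on $\C$. Since $g-P_n/Q_n=R_n/Q_n$, it remains to identify $v$.

Consider a point of $\Gamma^*\setminus E$ and the functions $v^\pm$ of Lemma \ref{cut}. On the side $\re\zeta>0$ we have $v^+\leq m-U<u$, so $v^-\geq u=m+\re\zeta$ there. Equality therefore holds somewhere in \eqref{reflect} for $v^-$, and hence everywhere in the disc. The same argument applies to $v^+$. So $v=m-U$ on both sides of the cut.

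For $|w|\geq1$ we have $v\leq\max\{\tilde v,u-\tau\}$. With \eqref{second}, this gives $v+U\leq m$ on $\{0<U<b\}\setminus A$, where $v+U$ is subharmonic. Every component of this set has a point of $\Gamma^*\setminus E$ on its boundary, since otherwise the harmonic function $U$ would equal $b$ on it. By the maximum principle, $v=m-U$ on the whole set. That is, $v-u=-2U$ there.

The set $\{U>b\}$ lies in $|w|>1$. There $N_n$ converges locally uniformly to a function that is not identically zero, so $\eps_nQ_nN_n\lto u-\tau$. By \eqref{second}, $\tilde v\leq m-U<u-\tau$ on this set. Hence $v-u=-\tau$ there.

Finally, $\{U=b\}$ has area zero, because $U<b$ in $\D$ and $U$ is harmonic and non-constant for $|w|>1$. Every subsequential limit of $\frac1n\log|R_n/Q_n|$ thus equals $-\min\{2U,\tau\}$ almost everywhere. \qed

\section{Appendix: A Cut That Is Bent by the Noise}
Let $a,a'\in\D$ be distinct and let $g=\log\frac{w-a}{w-a'}$. Here $S$ is the straight segment $[a,a']$. Let $\Gamma$ be the segment from $a$ to $a'$ in the hyperbolic metric of $\D$. Let $\omega$ be harmonic in $\D\setminus\Gamma$, with boundary values $0$ on $\Gamma$ and $1$ on $\T$. For $0<\tau\leq2/\max_\T\partial_r\omega$, the function
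\[ U=\frac\tau2\,\omega\ \text{ on }\bD,\qquad U=\frac\tau2+\log|w|\ \text{ on }\C\setminus\bD \]
is subharmonic, and its Riesz measure $\mu$ has mass $1$. Reflection in the geodesic through $a$ and $a'$ preserves $\omega$. This gives the local form $U=|\re\zeta|$ at interior points of $\Gamma$, so $(\Gamma,\mu)$ is balanced.

By Theorem \ref{main}, the poles that represent the signal gather along $\Gamma$, which in general differs from $S$. Their number is
\[ \left(\frac1{4\pi}\int_\T\partial_r\omega\,|dw|\right)\log\frac1{\eps_n}+o(n). \]
To leading order this depends only on the precision of the data. In this range, raising the order of the approximant only adds poles along $\T$.

\end{document}
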